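\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\as}{{\rm as}}

\title{The $N$-Particle Relativistic Conical Function:\\ Global Meromorphy and Whittaker Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

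\begin{document}
\maketitle

\begin{abstract}
Ruijsenaars showed that the relativistic conical function, the two-particle eigenfunction of the hyperbolic relativistic Calogero--Moser system, is meromorphic in all of its variables and converges to a relativistic Toda eigenfunction. We extend both results to any number $N$ of particles. The Halln\"as--Ruijsenaars eigenfunction $J_N(a_+,a_-,b;x,y)$, multiplied by an explicit product, is holomorphic for $\re a_\pm>0$ and all $(b,x,y)\in\C^{2N+1}$. This proves the global meromorphy conjecture, previously known for $N\le3$. The Toda limit holds locally uniformly on $\C^{2N}$, at an exponential rate whose exponent is optimal for $a_+\ne a_-$. We also obtain the asymptotics of the limit function for widely separated spectral variables. For $N=2$ this settles a conjecture of Ruijsenaars, which is correct except for the value of a constant phase.
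\end{abstract}

\tableofcontents

\section{Introduction}

The starting point of this paper is Ruijsenaars' study \cite{R11} of the relativistic conical function $\cR(a_+,a_-,b;x,y)$. He represented $\cR$ by integrals of four hyperbolic gamma functions. He used these to describe its continuation in all five variables, and to prove that it converges to a joint eigenfunction of relativistic Toda and dual Toda Hamiltonians. The large-$y$ asymptotics of the limit was left as a conjecture. All of this concerns two particles. Here we treat the three questions for $N$ particles.

We write $G(z)=E(z)/E(-z)$ for the hyperbolic gamma function, with $E$ entire, and $G_R$, $G_L$, $\chi$ for the related quantities recalled in Appendix~\ref{appA}. Unless stated otherwise, $a_+,a_->0$. We put
\begin{gather*}
\alpha\equiv 2\pi/a_+a_-,\qquad \beta\equiv(a_+a_-)^{-1/2},\qquad a\equiv(a_++a_-)/2,\\
a_s\equiv\min(a_+,a_-),\qquad a_l\equiv\max(a_+,a_-),\qquad \Lambda\equiv a_+\N+a_-\N,\qquad\N\equiv\{0,1,\dots\},\\
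s_\de(z)\equiv\sinh(\pi z/a_\de),\qquad e_\de(z)\equiv\exp(\pi z/a_\de),\qquad\de=+,-,
\end{gather*}
and $f(w\pm u)\equiv f(w+u)f(w-u)$. For a vector $x$ we set $x_{jk}\equiv x_j-x_k$ and $\Sigma x\equiv\sum_jx_j$. The indicator vector of $I\subset\{1,\dots,N\}$ is $\one_I$, and $\one\equiv(1,\dots,1)$.

The $N$-particle eigenfunctions were constructed by Halln\"as and Ruijsenaars \cite{HR1}. Let
\[
K(b;u)\equiv G(\pm u-ib/2),\qquad \Delta(z)\equiv\prod_{k<l}4s_+(z_{kl})s_-(z_{kl}),\qquad W(b;z)\equiv\Delta(z)\prod_{k\ne l}G(z_{kl}+ib-ia).
\]
In the normalization of \cite{BDKK2} one has $J_1\equiv\exp(i\alpha xy)$ and, for $0<\re b<2a$ and $x,y\in\R^N$,
\begin{multline}\label{JN}
J_N(b;x,y)\equiv\frac{(\beta G(ib-ia))^{N-1}}{(N-1)!}\int_{\R^{N-1}}dz\,e^{i\alpha y_N(\Sigma x-\Sigma z)}\prod_{j,k}K(b;x_j-z_k)\\
\times W(b;z)J_{N-1}(b;z,(y_1,\dots,y_{N-1})).
\end{multline}
The renormalized conical function $\cR_r(b;x,y)$ of \cite{R11} is $G(\pm y+ia-ib)J_2(b;(\frac x2,-\frac x2),(\frac y2,-\frac y2))$.

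Global meromorphy of $J_N$ was conjectured in \cite{HR1} and proved for $N=2,3$ and positive $a_\pm$ in \cite{HR2}. For $N>3$, as far as we know, only continuations to tubes of finite width were available \cite{HR1,HR3,BK}, apart from special couplings for which $J_N$ is elementary \cite{Ha}. Our first result concerns
\begin{equation}\label{PN}
P_N(b;x,y)\equiv J_N(b;x,y)\prod_{j\ne k}E(x_{jk}+ib-ia)E(y_{jk}+ia-ib).
\end{equation}

\begin{theor}\label{thm1}
For every $N$, the function $P_N$ extends holomorphically to
\[
\{(a_+,a_-,b,x,y)\in\C^{3}\times\C^N\times\C^N\mid\re a_+>0,\ \re a_->0\}.
\]
Thus $J_N$ is meromorphic there, and its poles can only occur at $x_{jk}\in i(2a-b+\Lambda)$ and $y_{jk}\in i(b+\Lambda)$, $j\ne k$.
\end{theor}

For $N=2$ this is the domain, and these are the poles, given in \cite{R11}. We do not obtain an $N$-particle analog of the manifestly self-dual integral (1.3) in \cite{R11}. Instead we use the difference equations and convexity of tubes, together with the symmetries of $J_N$ proved by Belousov, Derkachov, Kharchev and Khoroshkin \cite{BDKK2,BDKK4}.

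To describe the Toda limit, let $\rho_j\equiv(N+1)/2-j$ and $b=a-i\gamma$, and define
\begin{gather}
\Psi_N^\gamma(x,y)\equiv\exp\Big(\alpha b\,\rho\cdot(x+\gamma\rho)+i\sum_{j<k}\big[\chi+\alpha(\gamma^2+y_{jk}^2)/4\big]\Big)J_N(b;x+\gamma\rho,y),\label{Psig}\\
\cH_N^\gamma(x,y)\equiv\Psi_N^\gamma(x,y)\prod_{j<N}E(x_{j+1}-x_j).\notag
\end{gather}
For $y\in\C^{n+1}$, $z\in\C^n$ and $p\equiv\Sigma y-\Sigma z$ we introduce the kernel
\[
\cK(\xi;y,z)\equiv\frac{\beta^n}{n!}\exp\Big(i\alpha\xi p+\frac{i\alpha}4(y\cdot y-z\cdot z-p^2)\Big)\Delta(z)\prod_{j,k}G(z_k-y_j-ia).
\]
For real $x,y$ we then set $\Psi_1\equiv\exp(i\alpha xy)$ and
\begin{equation}\label{PsiN}
\Psi_N(x,y)\equiv\int_{(\R+i0)^{N-1}}dz\,\cK(x_1;y,z)\Psi_{N-1}(x',z),\qquad x'\equiv(x_2,\dots,x_N).
\end{equation}

\begin{theor}\label{thm2}
Let $N\ge2$. The function $\cH_N\equiv\Psi_N\prod_{j<N}E(x_{j+1}-x_j)$ is entire, and for every $r<2\pi/a_l$ we have
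\begin{equation}\label{conv}
\cH_N^\gamma(x,y)=\cH_N(x,y)+O(e^{-r\gamma}),\qquad\gamma\to\infty,
\end{equation}
uniformly on compact subsets of $\C^{2N}$. If $a_+\ne a_-$, this is false for every $r>2\pi/a_l$. For $m=1,\dots,N$ and $\de=+,-$, the function $\Psi_N$ is a joint eigenfunction of
\begin{gather*}
A^T_{m,\de}\equiv\sum_{|I|=m}\ \prod_{j<N,\ j\in I,\ j+1\notin I}\big(1+e_\de(-2x_{j,j+1}+ia_{-\de})\big)\prod_{j\in I}\exp(-ia_{-\de}\partial_{x_j}),\\
\hat A^T_{m,\de}\equiv\sum_{|I|=m}\ \prod_{j\in I,\,k\notin I}\frac1{2is_\de(y_{jk})}\prod_{j\in I}\exp(-ia_{-\de}\partial_{y_j}),
\end{gather*}
with eigenvalues $\sum_{|I|=m}e_\de(2\,\one_I\cdot y)$ and $e_\de(2x_1+\dots+2x_m)$, respectively.
\end{theor}

Our third result concerns
\[
{\rm F}^T_N(x,y)\equiv\Delta(y)^{1/2}\prod_{j<N}G_R(x_{j,j+1})^{-1/2}\,\Psi_N(x,y),\qquad x,y\in\R^N,
\]
where $G_R^{1/2}$ is the root that tends to $1$ at $+\infty$. Let $d(y)\equiv\min_{j<k}|\re y_{jk}|$ and $y_\sigma\equiv(y_{\sigma(1)},\dots,y_{\sigma(N)})$.

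\begin{theor}\label{thm3}
Let $\varepsilon^\sigma_{jk}$ be the sign of $y_{\sigma(j)}-y_{\sigma(k)}$. For every $r<2\pi/a_l$ we have, as $d(y)\to\infty$,
\begin{multline*}
{\rm F}^T_N(x,y)=\sum_{\sigma\in S_N}e^{i\alpha x\cdot y_\sigma}\prod_{j<N}G_R(x_{j,j+1})^{\varepsilon^\sigma_{j,j+1}/2}\\
\times\prod_{j<k}\exp\Big(i\varepsilon^\sigma_{jk}\Big[\frac\alpha4(y_{\sigma(j)}-y_{\sigma(k)})^2-2\chi-\frac\pi4\Big]\Big)+O\big(e^{-rd(y)}\big),
\end{multline*}
uniformly for $x$ in compact subsets of $\R^N$.
\end{theor}

When $x_{12}=x-\eta$ and $y_1=-y_2=y/2$, the function ${\rm F}^T_2$ is the function ${\rm F}^T(\eta;x,y)$ of \cite{R11}, in the third of its four representations. Hence, for $y\to\infty$,
\[
{\rm F}^T(\eta;x,y)=2\re\Big(e^{-2i\chi-i\pi/4}G_R(x-\eta)^{1/2}\exp\big(i\alpha[y^2/4+(x-\eta)y/2]\big)\Big)+O(e^{-ry}).
\]
This is the formula conjectured in \cite[Subsection~5.2]{R11}, except that the constant there is $e^{-i\chi/2-i\pi/8}$. The two constants differ by the factor $\exp(i\alpha a^2/8)$.

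We add some remarks on earlier work on the Toda side. The limit of the Hamiltonians goes back to \cite{R90}, and that of the kernel functions to \cite{HR12}. Up to conventions, \eqref{PsiN} is the Mellin--Barnes integral of Kharchev, Lebedev and Semenov-Tian-Shansky \cite{KLS}. Its eigenfunction properties, analyticity, unitarity and large-$x$ asymptotics were studied there and by Schrader and Shapiro \cite{SS}; see \cite{DKKSS} for further links with $J_2$. What is new in Theorems~\ref{thm2} and~\ref{thm3} is the convergence of $J_N$, its rate, and the large-$y$ asymptotics. For $|q|<1$ a Whittaker limit was obtained by Cherednik \cite{Ch}. Here $q=\exp(i\pi a_+/a_-)$ lies on the unit circle.

Section~\ref{sec2} collects what we need about \eqref{JN}. Theorem~\ref{thm1} is proved in Section~\ref{sec3}, and Theorems~\ref{thm2} and~\ref{thm3} in Section~\ref{sec4}. Appendix~\ref{appA} reviews the hyperbolic gamma function. Appendix~\ref{appB} states two classical continuation theorems in the form in which we use them.

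\section{The function $J_N$ in its initial domain}\label{sec2}

We write $\|x\|\equiv\max_j|x_j|$, $\langle x\rangle\equiv\sum_{j<k}|\re x_{jk}|$ and $t_+\equiv\max(t,0)$. For $B\subset\R^N$ we put
\[
T(B)\equiv\{x\in\C^N\mid-\im x\in B\},\qquad B_L\equiv\{v\in\R^N\mid\max_{j,k}v_{jk}<L\},\qquad T_L\equiv T(B_L).
\]
Constants denoted $C$ may change from line to line.

\subsection{Convergence}\label{sec21}

Estimates of the following kind are known from \cite{HR1,BDKK2}. We derive them in a form that we can reuse. For $t\in\R^{m+1}$ and $u\in\R^m$, let $n_t(s)$ and $n_u(s)$ be the numbers of coordinates of $t$ and $u$ that are smaller than $s$. Writing each distance as the integral of an indicator function, we find
\begin{equation}\label{D}
D(t,u)\equiv\sum_{j,k}|t_j-u_k|-\langle t\rangle-\langle u\rangle=\int_\R ds\,(n_t-n_u)(n_t-n_u-1).
\end{equation}
The integrand is nonnegative. It is at least $2$ when $s$ separates some $u_k$ from all $t_j$. In particular,
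\begin{equation}\label{Dlow}
D(t,u)\ge2(\|u\|-\|t\|)_+.
\end{equation}

Unfolding \eqref{JN} gives an integral over arrays $Z=(z^{(1)},\dots,z^{(N)})$, with $z^{(n)}\in\R^n$ for $n<N$ and $z^{(N)}=x$. Its plane wave factor is $\exp(i\alpha y\cdot p)$, where
\[
p_n\equiv\Sigma z^{(n)}-\Sigma z^{(n-1)},\qquad\Sigma z^{(0)}\equiv0.
\]
Let $\diam$ denote the diameter of the set of real parts of the entries. For a real array,
\begin{equation}\label{arr}
\sum_{n<N}\Big(\sum_{j,k}|z^{(n+1)}_j-z^{(n)}_k|-2\langle z^{(n)}\rangle\Big)=\langle z^{(N)}\rangle+\sum_{n<N}D(z^{(n+1)},z^{(n)})\ge2\big(\diam Z-\diam z^{(N)}\big).
\end{equation}
Indeed, if $s$ separates some entry from the whole top row, then the highest row containing such an entry contributes at least $2$ to the integrand.

By \eqref{Gmod} we have, for bounded imaginary parts and away from poles,
\begin{equation}\label{KW}
|K(b;u)|\le Ce^{-\alpha\re b\,|\re u|/2},\qquad|W(b;z)|\le Ce^{\alpha\re b\,\langle z\rangle}.
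\end{equation}
By \eqref{arr}, the unfolded integral therefore converges locally uniformly for
\begin{equation}\label{dom0}
0<\re b<2a,\qquad\|\im x\|<a-\re b/2,\qquad N^2\|\im y\|<\re b.
\end{equation}
It is symmetric in $x$ and satisfies
\begin{equation}\label{hom}
J_N(b;x+s\one,y)=e^{i\alpha s\Sigma y}J_N(b;x,y).
\end{equation}
This relation continues it to $x\in T_{2a-\re b}$.

\subsection{Eigenvalue equations and symmetries}

We quote three results, all of which are summarized in \cite[Section~3.1]{BK}. First, for $0<\re b<a_\de$, real $x,y$ and $m=1,\dots,N$,
\begin{equation}\label{eig}
\sum_{|I|=m}\ \prod_{j\in I,\,k\notin I}\frac{s_\de(x_{jk}-ib)}{s_\de(x_{jk})}\,J_N(b;x-ia_{-\de}\one_I,y)=\sum_{|I|=m}e_\de(2\,\one_I\cdot y)\,J_N(b;x,y),
\end{equation}
see \cite[Proposition~6.2]{HR1} and \cite[Theorem~1]{BDKK2}. Next, for $0<\re b<2a$ and real $x,y$, the duality \cite[Theorem~5]{BDKK2} and the coupling reflection \cite[Theorem~5]{BDKK4} read
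\begin{equation}\label{sym}
J_N(b;x,y)=J_N(2a-b;y,x),\qquad P_N(b;x,y)=P_N(2a-b;x,y).
\end{equation}
These identities persist under each of the continuations below.

\section{Global meromorphy}\label{sec3}

In this section $h\equiv a_s$, and $\de$ is chosen so that $a_\de=a_l$.

\subsection{Continuation in $x$ and $y$}

Modulo $\R\one$, the closure of $B_L$ is the cube $[0,L]^N$. We shall use the $m$th equation \eqref{eig} to continue $P_N$ past the vertices $L\one_I$ with $|I|=m$. The next lemma shows that this can be done for $m=1,\dots,N-1$ in succession.

\begin{lem}\label{cube}
Let $L>h$. There are $\ep_1,\dots,\ep_{N-1}\in(0,\min(L-h,a_l))$ such that the sets
\[
O_I\equiv L\one_I+B_{\ep_{|I|}},\qquad B^0\equiv B_L,\qquad B^m\equiv\operatorname{conv}\Big(B^{m-1}\cup\bigcup_{|I|=m}O_I\Big)
\]
have the following properties.
\begin{itemize}
\item[(i)] The sets $O_I$ with $|I|=m$ are pairwise disjoint, and each meets $B^{m-1}$.
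\item[(ii)] If $|I_0|=|I|=m$ and $I\ne I_0$, then $O_{I_0}-h\one_{I_0}$ and $O_{I_0}-h\one_{I_0}+h\one_I$ lie in $B^{m-1}$.
\item[(iii)] $B^{N-1}\supset B_{L'}$ for some $L'>L$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose $B^{m-1}$ has been constructed. It is open, convex, and invariant under permutations and under translations along $\one$. Its closure contains $[0,L]^N$, and it contains the vertices $L\one_I$ with $|I|<m$.

The point $(L-h)\one_{I_0}$ lies in $B^0$. The point $v=(L-h)\one_{I_0}+h\one_I$ has coordinates $L$ on $I\cap I_0$ and $0$ outside $I\cup I_0$. Its other coordinates lie in $(0,L)$. Hence $v$ is in the relative interior of a face of the cube that has $L\one_{I\cap I_0}\in B^{m-1}$ as a vertex. So $v$ is interior to a segment joining a point of $B^{m-1}$ to a point of its closure, whence $v\in B^{m-1}$. Now (i) and (ii) hold for small $\ep_m$.

The open convex set $B^{N-1}$ contains all vertices of the cube, and therefore a larger cube. This gives (iii).
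\end{proof}

\begin{prop}\label{strip}
The function $P_N$ extends holomorphically to $\{0<\re b<2a\}\times\C^{2N}$.
\end{prop}

\begin{proof}
Fix $b\in(0,a_l)$ and $y\in\R^N$, and write $P(x)\equiv P_N(b;x,y)$. This function is symmetric and holomorphic in $T_{2a-b}$, and $2a-b>h$. The equations \eqref{eig} become
\begin{equation}\label{eigP}
\sum_{|I|=m}\ \prod_{j\in I,\,k\notin I}\frac{V(x_{jk})}{s_\de(x_{jk})}\,P(x-ih\one_I)=\lambda_mP(x),\qquad V(u)\equiv\frac{s_\de(u-ib)E(\pm u+ib-ia)}{E(\pm(u-ih)+ib-ia)},
\end{equation}
with constants $\lambda_m$. The ratio $E(z)/E(z-ih)$ is entire, with simple zeros at $ia+ia_l\N$. So the $E$-quotient in $V$ has zeros at $2ia-ib+ia_l\N$ and simple poles at $ib-ia_l-ia_l\N$. The poles are cancelled by $s_\de(u-ib)$. Hence $V$ is entire and has no zeros in the lower half plane.

Suppose $P$ is holomorphic in $T_L$, with $h<L<\infty$. We show by induction on $m$ that it extends to $T(B^m)$. Let $|I_0|=m$, and solve \eqref{eigP} for $P(x-ih\one_{I_0})$, with $x\in T(O_{I_0}-h\one_{I_0})$. The resulting expression is holomorphic in $x$, for the following reasons.

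By (ii), it only involves values of $P$ in $T(B^{m-1})$. We have divided by $V(x_{jk})$ with $j\in I_0$ and $k\notin I_0$. For these pairs $\im x_{jk}<0$, so $V(x_{jk})\ne0$. The denominators $s_\de(x_{jk})$ belonging to these pairs have cancelled. The other pairs satisfy $|\im x_{jk}|<a_l$, so they produce at most a simple pole at $x_j=x_k$. But the expression is symmetric in such $x_j$ and $x_k$, so this pole is absent.

We have thus defined a holomorphic function on $T(O_{I_0})$. It agrees with $P$ on the overlap with $T(B^{m-1})$, since \eqref{eigP} holds throughout the convex set on which all its arguments lie in $T(B^{m-1})$. By (i) and Lemma~\ref{tube}, $P$ extends to $T(B^m)$, and the extension is symmetric. By (iii) there is no maximal finite $L$. Hence $P$ is entire.

We now apply Lemma~\ref{hart}(a) with $w=(b,y)$ as in \eqref{dom0} and $\zeta=x$. It shows that $P_N$ is jointly holomorphic for these $(b,y)$ and all $x\in\C^N$. By duality, $P_N(b;x,\cdot)$ is entire for real $x$ and $b\in(a_s,2a)$. A second application, with $w=(b,x)$ and $\zeta=y$, completes the proof.
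\end{proof}

The same construction propagates bounds. We call a sequence of meromorphic functions on an open set \emph{eventually holomorphic} if every compact subset is free of poles of all but finitely many terms. We call it \emph{bounded} if, in addition, on every compact subset all but finitely many terms have a common bound. We call it \emph{almost bounded} if it is bounded on the complement of a locally finite union of hyperplanes.

An eventually holomorphic sequence that is almost bounded is bounded. To see this near a given point, take a small disc centered there, in a complex line, whose boundary avoids the hyperplanes. Then apply the maximum principle to this disc and its nearby translates.

\begin{lem}\label{propag}
Let $(f_\nu)$ be eventually holomorphic on $\C^N$ and satisfy
\[
\sum_{|I|=m}A_{I,\nu}(x)f_\nu(x-ih\one_I)=\lambda_{m,\nu}f_\nu(x),\qquad m=1,\dots,N-1.
\]
Assume that the numbers $\lambda_{m,\nu}$ are bounded, and that $(A_{I,\nu})$ and $(1/A_{I,\nu})$ are almost bounded on $\C^N$. If $(f_\nu)$ is almost bounded on $T_L$ for some $L>h$, then it is bounded on $\C^N$.
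\end{lem}

\begin{proof}
The sequence is bounded on $T_L$. If it is bounded on $T(B^{m-1})$, then the $m$th equation shows that it is almost bounded, hence bounded, on each $T(O_I)$ with $|I|=m$. By Lemma~\ref{tube} it is bounded on $T(B^m)$. So again there is no maximal finite $L$.
\end{proof}

\subsection{Continuation in $b$}

When $\re b$ exceeds $2a$, poles of the kernel in \eqref{JN} cross the contour. They stay within the region where the rest of the integrand is holomorphic, however. Indeed, for $n$ variables,
\begin{equation}\label{WJ}
W(b;z)J_n(b;z,y)=\Delta(z)P_n(b;z,y)\Big/\prod_{k\ne l}E(z_{kl}+ia-ib)E(y_{kl}+ia-ib),
\end{equation}
and the denominator has no zeros for $z,y\in T_{\re b}$. To use this we must carry a growth estimate through the induction.

\begin{prop}\label{half}
The function $P_N$ extends holomorphically to $\{\re b>0\}\times\C^{2N}$. Given a compact set $Q\subset\{\re b>0\}$ and $\ep>0$, there are $C$ and a neighborhood $U$ of $0\in\C^N$ such that
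\begin{equation}\label{grow}
|W(b;z)J_N(b;z,y)|\le C\exp\big(\alpha\re b\,\langle z\rangle/2+\ep\|z\|\big)
\end{equation}
for $b\in Q$, $y\in U$ and $\|\im z\|\le\re b/2-\ep$.
\end{prop}

\begin{proof}
The case $N=1$ is clear. Assume the result for $n=N-1$. We may take $Q$ to be a rectangle with $a$ in its interior. We may also assume $4\ep<\min(a_l,\re b,\alpha\re b)$ on $Q$, and it suffices to obtain \eqref{grow} with $4\ep$ in place of $\ep$.

\emph{A continued integral.} Let $b\in Q$ and $\|\im x\|<a-2\ep$. The factor $K(b;x_j-u)$ of $k(u)\equiv\prod_jK(b;x_j-u)$ has its poles at
\[
u^\pm_{j,\lambda}\equiv x_j\pm i(a-b/2+\lambda),\qquad\lambda\in\Lambda,
\]
with the multiplicities $m(\lambda)$ of Appendix~\ref{appA}. They satisfy $\pm\im u^\pm_{j,\lambda}>-\re b/2+2\ep$. Choose $v\in(-\re b/2+\ep,-\re b/2+2\ep)$ such that no pole lies on $\R+iv$. For $f$ holomorphic in the strip $|\im u|<\re b/2$, and such that $kf$ decays exponentially, put
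\[
\cL(f)\equiv G(ib-ia)\Big(\int_{\R+iv}du\,k(u)f(u)-2\pi i\sum_{\im u^-_{j,\lambda}>v}\operatorname*{Res}_{u=u^-_{j,\lambda}}k(u)f(u)\Big).
\]
We first take $(b,x)$ generic. Then $\cL$ is independent of $v$. For real $x$ and $\re b<2a$ it equals $G(ib-ia)\int_\R kf$, so in that case
\begin{equation}\label{JL}
J_N(b;x,y)=\frac{\beta^n}{n!}e^{i\alpha y_N\Sigma x}\,\cL^{\otimes n}\Big(e^{-i\alpha y_N\Sigma z}W(b;z)J_n(b;z,(y_1,\dots,y_n))\Big).
\end{equation}
For small $y$ the integrals on the right converge for all $b\in Q$, by the induction hypothesis, \eqref{KW} and \eqref{Dlow}.

Only finitely many $\lambda$ give poles in the strip. So poles in the strip with different $j$ can only collide when $(b,x)$ lies in a finite union $\cZ$ of hyperplanes, of the form $x_{jk}=\text{const}$ or $x_{jk}+ib=\text{const}$. Off $\cZ$, the residue sum is a finite combination of derivatives of $f$ at the points $u^-_{j,\lambda}$. Its coefficients are holomorphic unless $u^-_{j,\lambda}=u^+_{j,\lambda'}$, that is, $b=2a+\lambda+\lambda'$. There they have a pole in $b$ of order at most $m(\lambda)+m(\lambda')-1$. (Compare the analysis of pinched contours in \cite[Appendix~B]{R99}.) Nonempty finite sets $X,X'\subset\Z^2$ satisfy $|X+X'|\ge|X|+|X'|-1$. Hence
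\[
m(\lambda)+m(\lambda')-1\le m(\lambda+\lambda'),
\]
and the right side is the order of the zero of $G(ib-ia)$ at this $b$-value.

Thus \eqref{JL} continues $J_N$ holomorphically to the complement of $\cZ$. This complement contains $Q\times\{x^0\}$ when $x^0$ is real and $d(x^0)$ is large. The first assertion now follows from Proposition~\ref{strip} and Lemma~\ref{hart}(a), with $w=b$, $\zeta=(x,y)$ and $\zeta^0=(x^0,0)$.

\emph{The estimate.} Choose $U$ so small that the induction hypothesis applies on its closure, that $\overline U\subset T_{\re b}$ for $b\in Q$, and that $\alpha N\|y\|\le\ep$ on $U$. Suppose \eqref{grow}, with $4\ep$ in place of $\ep$, fails along a sequence $(b_\nu,z_\nu,y_\nu)$. Put $\xi_\nu\equiv\re z_\nu$. Passing to a subsequence, we may assume that $b_\nu\to b$, that $y_\nu$ and $\im z_\nu$ converge, and that each difference $\xi_{\nu,jk}$ has a limit in $[-\infty,\infty]$. Consider
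\[
f_\nu(x)\equiv\exp\big(\alpha\re b_\nu\,\langle\xi_\nu\rangle/2-4\ep\|\xi_\nu\|\big)J_N(b_\nu;\xi_\nu+x,y_\nu).
\]

Let $\|\im x\|<a-2\ep$, with $x$ outside the finitely many limits of the translated hyperplanes of $\cZ$. Then $(b_\nu,\xi_\nu+x)$ stays away from $\cZ$. By \eqref{KW}, both $k(u)$ on $\R+iv$ and the coefficients of $\cL$ at $u=u^-_{j,\lambda}$ are $O(\exp(-\alpha\re b_\nu\sum_k|\re u-\xi_{\nu,k}|/2))$. We estimate derivatives by Cauchy's inequalities. We bound point values of the resulting majorant by its integrals over unit intervals. Then \eqref{JL} gives, locally uniformly in $x$,
\[
|f_\nu(x)|\le Ce^{-3\ep\|\xi_\nu\|}\int_{\R^n}du\,\exp\big(-\alpha\re b_\nu\,D(\xi_\nu,u)/2+2\ep\|u\|\big).
\]
By \eqref{Dlow} the right side is bounded. In view of \eqref{hom}, $(f_\nu)$ is almost bounded on $T_{2a-4\ep}$, and $2a-4\ep>h$.

Let $g_\nu(x)$ be the product of $E(x_{jk}+\xi_{\nu,jk}+ib_\nu-ia)$ over the pairs $j\ne k$ for which $\xi_{\nu,jk}$ has a finite limit. It converges to a nonzero entire function. By the first assertion, $(g_\nu f_\nu)$ is eventually holomorphic on $\C^N$. By \eqref{eig} it satisfies the hypotheses of Lemma~\ref{propag}. So $(f_\nu)$ is almost bounded on $\C^N$, and by \eqref{KW} so is
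\[
e^{-\alpha\re b_\nu\langle\xi_\nu\rangle}W(b_\nu;\xi_\nu+x)f_\nu(x).
\]
By \eqref{WJ} this sequence is eventually holomorphic on $T_{\re b}$, hence bounded there. Evaluating it at $x=i\im z_\nu$ gives a contradiction.
\end{proof}

By the second relation in \eqref{sym}, it follows that $P_N$ is entire in $(b,x,y)$ whenever $a_\pm>0$.

\subsection{Continuation in $a_+$ and $a_-$}

For $\re a_\pm>0$ the function $E$ is jointly holomorphic, and \eqref{Gas} holds locally uniformly in $a_\pm$ with some $r>0$ \cite[Appendix~A]{R99}. So \eqref{KW} holds with $\alpha\re b$ replaced by $\re(\alpha b)$. At $b=a$, $x=y=0$ no poles lie on the contours of the unfolded integral, and
\[
\re(\alpha a)=\pi\re(1/a_++1/a_-)>0.
\]
By \eqref{arr}, $P_N$ is therefore holomorphic near $\{\re a_\pm>0,\ b=a,\ x=y=0\}$. Lemma~\ref{hart}(a), with $w=(a_+,a_-)$ and $\zeta=(b-a,x,y)$, completes the proof of Theorem~\ref{thm1}.

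\section{The relativistic Toda case}\label{sec4}

In this section $a_\pm>0$ and $0<r<\alpha a_s=2\pi/a_l$.

\subsection{Taking the limit for nearly real variables}\label{sec41}

Let $\ep>0$ be small. Let $x,y$ vary over a compact set on which $\|\im x\|,\|\im y\|\le\ep/2$. By duality and permutation symmetry,
\[
J_N(a-i\gamma;x+\gamma\rho,y)=J_N(a+i\gamma;y,X),\qquad X_n\equiv x_{N+1-n}-\gamma\rho_n.
\]
We unfold the right side, so that $z^{(N)}=y$, and substitute $z^{(n)}\to z^{(n)}-(N-n)(\gamma+ia)/2$. Each factor $K(a+i\gamma;u)$ becomes $G(u+\gamma)G(-u-ia)$, and $p_n$ becomes $p_n-(\gamma+ia)\rho_n$. The new contours are $\im z^{(n)}_k=(N-n)s$ with $s=a/2$. We can lower $s$ to $\ep$, since no poles are met and \eqref{KW} stays valid. The plane wave factor is now
\[
\exp\Big(i\alpha\sum_nx_{N+1-n}p_n-i\alpha\gamma\,\rho\cdot p-\alpha(a-i\gamma)\rho\cdot(x+\gamma\rho)\Big).
\]

The product of all other $\gamma$-dependent factors is obtained by writing $G$ instead of $G_R$ in
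\[
\Theta_\gamma(Z)\equiv\prod_{n<N}\frac{\prod_{j=1}^{n+1}\prod_{k=1}^nG_R(z^{(n+1)}_j-z^{(n)}_k+\gamma)}{\prod_{k,l=1}^nG_R(z^{(n)}_{kl}+\gamma)}.
\]
The factors with $k=l$ come from the constant in \eqref{JN}. The numerator has $\binom N2$ more factors than the denominator. The sum of the squared arguments in the numerator, minus that in the denominator, equals
\[
\binom N2\gamma^2-4\gamma\,\rho\cdot p+\sum_{j<k}y_{jk}^2+p\cdot p-y\cdot y.
\]
Here the $\gamma$-independent part is found by telescoping the identity
\begin{equation}\label{quad}
\sum_{j,k}(z_k-y_j)^2-\sum_{k<l}z_{kl}^2-\sum_{j<l}y_{jl}^2=z\cdot z+(\Sigma y-\Sigma z)^2-y\cdot y,\qquad y\in\C^{n+1},\ z\in\C^n.
\end{equation}
When we use \eqref{GRL}, the terms with $\rho\cdot p$ cancel, and \eqref{Psig} becomes
\begin{equation}\label{exact}
\Psi^\gamma_N(x,y)=\int dZ\,\cI(Z)\Theta_\gamma(Z),\qquad\cI(Z)\equiv e^{i\alpha x_Nz^{(1)}}\prod_{n<N}\cK(x_{N-n};z^{(n+1)},z^{(n)}).
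\end{equation}
The integral of $\cI$ alone is the unfolded form of \eqref{PsiN}.

Put $R\equiv\diam Z$. All imaginary parts are $O(\ep)$, so \eqref{Gmod} and \eqref{arr} give
\[
|\cI(Z)|\le Ce^{-(\alpha a-C_1\ep)R},
\]
where $C_1$ does not depend on $\ep$. If $R\le\gamma$, every argument in $\Theta_\gamma$ has real part at least $\gamma-R$, so that $\Theta_\gamma-1=O(e^{-r(\gamma-R)})$. If $R>\gamma$, then $|\Theta_\gamma|\le Ce^{C_1\ep R}$, after enlarging $C_1$. In both cases
\[
|\Theta_\gamma-1|\le Ce^{-r\gamma+(r+C_1\ep)R}.
\]
Since $r<\alpha a$, we can choose $\ep$ with $r+2C_1\ep<\alpha a$. This proves
\begin{equation}\label{loc}
\Psi^\gamma_N(x,y)=\Psi_N(x,y)+O(e^{-r\gamma}),\qquad\|\im x\|,\|\im y\|\le\ep/2,
\end{equation}
uniformly on compact sets.

\subsection{Joint eigenfunction properties and global convergence}

Put $\omega\equiv e_\de(-2\gamma)$. Inserting \eqref{Psig} in \eqref{eig} and in its dual, we obtain
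\begin{gather}
\sum_{|I|=m}\ \prod_{j\in I,\,k\notin I}V_{jk}(x)\,\Psi^\gamma_N(x-ia_{-\de}\one_I,y)=\sum_{|I|=m}e_\de(2\,\one_I\cdot y)\,\Psi^\gamma_N(x,y),\label{xeq}\\
\sum_{|I|=m}\ \prod_{j\in I,\,k\notin I}\hat V(y_{jk})\,\Psi^\gamma_N(x,y-ia_{-\de}\one_I)=\sum_{|I|=m}\omega^{\kappa(I)}e_\de(2\,\one_I\cdot x)\,\Psi^\gamma_N(x,y).\label{yeq}
\end{gather}
Here $\kappa(I)\equiv\sum_{j\in I}j-m(m+1)/2$ and, for $j<k$,
\begin{gather*}
V_{jk}\equiv\frac{1+\omega^{k-j-1}e_\de(-2x_{jk}+ia_{-\de})}{1-\omega^{k-j}e_\de(-2x_{jk})},\qquad
V_{kj}\equiv\frac{1+\omega^{k-j+1}e_\de(-2x_{jk}-ia_{-\de})}{1-\omega^{k-j}e_\de(-2x_{jk})},\\
\hat V(u)\equiv\frac{1+\omega e_\de(-2u+ia_{-\de})}{2is_\de(u)}.
\end{gather*}
At $\omega=0$ these are the eigenvalue equations of Theorem~\ref{thm2}, which will therefore follow from \eqref{conv}. To prove \eqref{conv} we only need a crude bound.

\begin{lem}\label{crude}
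There is a constant $C_0$ such that $\cH^\gamma_N=O(e^{C_0\gamma})$ as $\gamma\to\infty$, uniformly on every compact subset of $\C^{2N}$.
\end{lem}

\begin{proof}
Let $\gamma_\nu\to\infty$, and let $\tau$ vary over a small disc around $0\in\C$. Put
\[
f_\nu(\tau,x,y)\equiv e^{-C_0\gamma_\nu}\cH_N^{\gamma_\nu+\tau}(x,y),
\]
so that $\re b=a+\im\tau$. (The variable $\tau$ serves to include the case $a_+=a_-$.) For $\gamma=\gamma_\nu+\tau$, the $E$-factors in \eqref{PN} are $E(x_{jk}+(k-j+1)\gamma)$ and $E(y_{jk}-\gamma)$. Except for the factors $E(x_{k+1}-x_k)$, their zeros leave every compact set. By Theorem~\ref{thm1}, $(f_\nu)$ is eventually holomorphic.

Let $U$ be a small ball around $0\in\C^N$. We claim that for suitable $C_0$ the sequence is bounded on each of the sets
\[
\{x\in T_{a-\im\tau},\ y\in U\},\qquad\{x\in U,\ y\in T_{a+\im\tau}\}.
\]
By \eqref{hom} and $\Sigma\rho=0$, we may assume that $J_N(b;x+\gamma\rho,y)$, respectively $J_N(2a-b;y,x+\gamma\rho)$, is given by the unfolded integral. By \eqref{Gmod}, the bounds \eqref{KW} hold with constants $Ce^{C_2\gamma_\nu}$, where $C_2$ depends only on $N$ and $a_\pm$. The prefactors in \eqref{JN} and \eqref{Psig} obey a bound of the same type. The top row of the array and the spectral vector have norm at most $N\gamma_\nu+O(1)$. The claim now follows from \eqref{arr}.

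If $\im\tau<0$, then $a-\im\tau>a_s$. We apply Lemma~\ref{propag} to \eqref{xeq}, along arbitrary convergent sequences of $(\tau,y)$. This shows that $(f_\nu)$ is bounded for $\im\tau<0$, $x\in\C^N$, $y\in U$. Likewise, \eqref{yeq} shows that it is bounded for $\im\tau>0$, $x\in U$, $y\in\C^N$.

Lemma~\ref{hart}(b), with $w=(\tau,y)$, removes the restriction on $\im\tau$ from the first statement. A second application, with $w=(\tau,x)$, gives boundedness for all $x$ and $y$. It remains to set $\tau=0$.
\end{proof}

Choose $r'\in(r,\alpha a_s)$ and let $\gamma\le\gamma'\le\gamma+1$. By \eqref{loc}, the difference $\cH^{\gamma'}_N-\cH^\gamma_N$ is $O(e^{-r'\gamma})$ on a small ball of radius $R_0$ around the origin. It is $O(e^{C_0\gamma})$ on the ball of any radius $R_2$. Apply Hadamard's three circles theorem on lines through the origin. On the ball of radius $R_1\in(R_0,R_2)$ the difference is then
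\[
O\big(e^{-[(1-\vartheta)r'-\vartheta C_0]\gamma}\big),\qquad\vartheta=\ln(R_1/R_0)/\ln(R_2/R_0).
\]
For large $R_2$ this is $O(e^{-r\gamma})$. Summing a geometric series, we see that $\cH^\gamma_N$ converges at this rate to an entire function. By \eqref{loc} the limit is $\cH_N$. This proves \eqref{conv}.

Finally, let $a_+\ne a_-$ and $a_\de=a_l$, and suppose that $\cH^\gamma_N-\cH_N=o(\omega)$ locally uniformly. The terms of order $\omega$ in \eqref{xeq} with $m=1$ give
\[
\sum_jv_j(x)\Psi_N(x-ia_s\one_{\{j\}},y)=0,\qquad v_N(x)=e_\de(-2x_{N-1,N})\ne0,
\]
with $v_j$ independent of $y$. For generic $x$ these $N$ functions of $y$ are nonzero, because $\Psi_N\not\equiv0$ by the next subsection. They are joint eigenfunctions of the operators $\hat A^T_{m,\de}$. Their tuples of eigenvalues are distinct, since $e_\de(-2ia_s)\ne1$. So they are linearly independent, a contradiction. This completes the proof of Theorem~\ref{thm2}.

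\subsection{Asymptotic behavior for large $y$}

We shift the contours in \eqref{PsiN} past the first poles, following the scheme of \cite{HR3}. In that paper every term that still contains an integral is negligible. Here the terms with exactly one integration survive, and they produce the factors $G_R(x_{j,j+1})$.

Throughout, $x$ lies in a compact subset of $\R^N$, the $y_j$ are distinct, and $t\equiv\re y$. We define
\begin{gather*}
c(y)\equiv\prod_{j<k}G(y_k-y_j-ia),\qquad
M(y)\equiv\prod_{j<k}\big(1+|y_{jk}|^{-1}\big)\exp\Big(-\frac\alpha2\big(a-|\im y_{jk}|\big)|t_{jk}|\Big),\\
\Psi^\as_N(x,y)\equiv\sum_{\sigma\in S_N}c(y_\sigma)e^{i\alpha x\cdot y_\sigma}\prod_{j:\ t_{\sigma(j)}>t_{\sigma(j+1)}}G_R(x_{j,j+1}).
\end{gather*}
For $\im y$ in a compact subset of $B_{a_s}$, \eqref{Gpole} gives
\begin{equation}\label{cM}
|c(y)|\asymp M(y)\exp\Big(-\alpha\sum_{j<k}(\im y_{jk})_+|t_{jk}|\Big).
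\end{equation}

\begin{prop}\label{asym}
{\rm(a)} We have $|\Psi_N(x,y)|\le CM(y)$ for $\im y$ in any compact subset of $B_{a_s}$.

{\rm(b)} Fix $s\in(r/\alpha,a_s)$. Suppose that $y$ is real, or has exactly one nonreal coordinate, whose imaginary part is $-s$. Then $|\Psi_N(x,y)-\Psi^\as_N(x,y)|\le Ce^{-rd(y)}M(y)$.
\end{prop}

\begin{proof}
For $N=1$ we have $\Psi_1=\Psi_1^\as$. Assume both statements for $N-1$.

\emph{A residue formula.} Take $y$ real, and move the contours in \eqref{PsiN} one at a time from $\R+i\ep$ to $\R-i\ep$. For small $\ep$ the integrand decays exponentially, by (a) and \eqref{Dlow}. By \eqref{res}, the pole at $z_k=y_j$ contributes the integrand with $\beta G(z_k-y_j-ia)$ replaced by $1$. After this, the factor $G(z_l-y_j-ia)$ of any other variable combines with $G(\pm(z_l-y_j)+ia)$ from $\Delta(z)$ to give $G(z_l-y_j+ia)$. So no $y_j$ is used twice. The factors linking two used coordinates cancel. Denoting the set of unused indices by $S$, and putting $m\equiv|S|-1$, we obtain $\Psi_N=\sum_{S\ne\emptyset}\Phi_S$, where
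\begin{multline}\label{PhiS}
\Phi_S\equiv\prod_{j\notin S,\,l\in S}G(y_j-y_l-ia)\int_{(\R+iv)^m}dw\,\cK(x_1;y_S,w)\\
\times\prod_{j\notin S}\prod_{k=1}^mG(w_k-y_j+ia)\cdot\Psi_{N-1}(x',(w,y_{S^c}))
\end{multline}
and $v=-\ep$.

Put $u\equiv\re w$ and $\theta_j\equiv\im y_j-v$, and let the $\theta_j$ lie in a compact subset of $(0,a_s)$. By (a) and \eqref{Gpole}, the second line of \eqref{PhiS} is at most $CM(w)M(y_{S^c})$. Also, $|\Delta(w)|M(w)\le Ce^{\alpha a\langle u\rangle/2}$. By \eqref{quad}, the Gaussian in $\cK$ has modulus
\[
\exp\Big(-\frac\alpha2\sum_{l\in S}\sum_k\theta_l(u_k-t_l)-\frac\alpha2\sum_{\{j,l\}\subset S}t_{jl}\theta_{jl}\Big).
\]
We apply \eqref{Gpole} to the remaining factors. Then the integrand of $\Phi_S$, including the prefactor, is at most $CM(y)e^{-\alpha\Omega}$, where
\begin{equation}\label{Om}
\Omega\equiv\frac a2D(t_S,u)+\sum_{l\in S}\sum_k\theta_l(u_k-t_l)_++\sum_{\{j,l\}\subset S}(t_{jl}\theta_{jl})_++\sum_{j\notin S,\,l\in S}(\theta_{lj})_+|t_{jl}|.
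\end{equation}

Let $m\ge1$, and let $o\in S$ be an index for which $t_o$ is smallest. With $n_t$ referring to $t_S$, \eqref{D} gives
\[
\frac12D(t_S,u)+\sum_k(u_k-t_o)_+=\int_\R\Big(\frac12(n_t-n_u)(n_t-n_u-1)+\min(n_t,1)(m-n_u)\Big).
\]
The integrand is a nonnegative integer. It vanishes only if $n_t=n_u=0$, or if $n_u=m$ and $n_t\ge m$. So it is at least $1$ inside the convex hull of the $u_k$ and the $m$ smallest coordinates of $t_S$. Writing $d\equiv d(y)$, we conclude that the first two terms of $\Omega$ add up to at least $\theta_oR$, where
\[
R\equiv\max\Big(\max_k|u_k-t_o|,\ (m-1)d\Big).
\]
Hence the integrals \eqref{PhiS} converge locally uniformly when all $\theta_j\in(0,a_s)$. By Cauchy's theorem and analytic continuation, the residue formula holds in this whole range. Moreover $|\Phi_S|\le CM(y)$, which proves (a).

\emph{Proof of} (b). By (a) and \eqref{cM} we may assume $d>1$. Fix $\theta\in(s,a_s)$ and take $v=-\theta$. Then $\theta_j=\theta$ for the real coordinates, and $\theta_j=\theta-s$ for the nonreal one.

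Let $\phi_\sigma$ be the $\sigma$-term of $\Psi^\as_N$ with the factor $G_R(x_{12})$ omitted, if present. Then $\Psi^\as_N=\sum_S\Phi^\as_S$, where
\[
\Phi^\as_{\{l\}}\equiv\sum_{\sigma(1)=l}\phi_\sigma,\qquad
\Phi^\as_{\{l,o\}}\equiv\big(G_R(x_{12})-1\big)\sum_{\sigma(1)=l,\ \sigma(2)=o}\phi_\sigma\quad(t_l>t_o),
\]
and $\Phi^\as_S\equiv0$ for $|S|\ge3$. We show that each $\Phi_S-\Phi^\as_S$ is $O(e^{-rd}M(y))$.

If there is a nonreal coordinate outside $S$, the last sum in \eqref{Om} is at least $sd$. Then $\Phi_S=O(e^{-\alpha sd}M(y))$, and by \eqref{cM} the same is true of $\Phi^\as_S$. So we may assume that $y_{S^c}$ is real.

For $m=0$ the claim follows from the induction hypothesis. Let $m\ge1$. If $y_o$ is nonreal, the third term in \eqref{Om} is at least $sd=(\theta-\theta_o)d$. In all cases, therefore,
\begin{equation}\label{Om2}
\Omega\ge\theta_oR+(\theta-\theta_o)d\ge\theta\min(R,d)+(\theta-s)(R-d)_+.
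\end{equation}
For $m\ge2$ we have $R\ge d$, whence $|\Phi_S|\le Cd^me^{-\alpha\theta d}M(y)$. This suffices, as $\alpha\theta>r$.

It remains to treat $S=\{l,o\}$. Put $\zeta\equiv w-y_o$ and $Y\equiv y_l-y_o$, so that $R=|\re\zeta|$ and $\re Y\ge d$. By \eqref{Om2}, the region $R\ge d$ contributes $O(e^{-\alpha\theta d}M(y))$. With $\varphi$ as in \eqref{phi}, \eqref{GRL} yields
\[
\cK(x_1;y_S,w)=\beta e^{i\alpha x_1(y_l-\zeta)}G(-Y-ia)\,\varphi(\zeta)\,\frac{G_L(\zeta-Y-ia)}{G_L(-Y-ia)}.
\]
In the region $R<d$ we have $d(w,y_{S^c})\ge d-R$. There we make three replacements.
\begin{itemize}
\item We replace $\Psi_{N-1}$ by $\Psi^\as_{N-1}$, using (b) with $\theta$ in place of $s$.
\item We drop the terms of $\Psi^\as_{N-1}$ in which $w$ does not come first, using \eqref{cM}.
\item We replace the $G_L$-quotient by $1$, using \eqref{Gas}. This quotient is bounded above and below.
\end{itemize}
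Each replacement changes the integrand by at most $CM(y)e^{-\alpha\theta R}e^{-r(d-R)}$, whose integral is $O(e^{-rd}M(y))$.

In the terms that remain, the $w$-dependent factors of $c$ cancel $\prod_{j\notin S}G(w-y_j+ia)$. Also, $\re w$ has the same order relative to each $t_j$, $j\notin S$, as $t_o$ has. So we are left with
\[
\beta\int_{\im\zeta=-\theta_o,\ |\re\zeta|<d}d\zeta\,\varphi(\zeta)e^{-i\alpha x_{12}\zeta}\sum_{\sigma(1)=l,\ \sigma(2)=o}\phi_\sigma.
\]
Here $|\varphi(\zeta)|\le Ce^{-\alpha\theta_o|\re\zeta|}$, and $|\phi_\sigma|\le Ce^{-\alpha(\theta-\theta_o)d}M(y)$ by \eqref{cM}. Extending the integral to the whole line therefore costs $O(e^{-\alpha\theta d}M(y))$. By \eqref{four} the result is $\Phi^\as_S$.
\end{proof}

For real $y$ we have $M(y)\asymp\Delta(y)^{-1/2}$. Since $\alpha a^2/4=3\chi+\pi/4$, \eqref{Gas} gives
\[
\big(4s_+(u)s_-(u)\big)^{1/2}G(-u-ia)=\exp\big(\pm i[\alpha u^2/4-2\chi-\pi/4]\big)+O(e^{-r|u|}),\qquad u\to\pm\infty.
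\]
Theorem~\ref{thm3} now follows from Proposition~\ref{asym}(b).

\appendix

\section{The hyperbolic gamma function}\label{appA}

The following facts are taken from \cite{R97} and \cite[Appendices~A and~C]{R11}. For $|\im z|<a$,
\[
G(z)\equiv\exp\Big(i\int_0^\infty\frac{dy}y\Big(\frac{\sin2yz}{2\sinh(a_+y)\sinh(a_-y)}-\frac z{a_+a_-y}\Big)\Big).
\]
One has $G(z)=E(z)/E(-z)$, where $E$ is the entire function defined in \cite[Appendix~A]{R99}. The zeros of $E$ are the points $i(a+\lambda)$, $\lambda\in\Lambda$, with multiplicities
\[
m(\lambda)\equiv\#\{(k,l)\in\N^2\mid ka_++la_-=\lambda\}.
\]
Furthermore, $G(\pm z+ia)=4s_+(z)s_-(z)$ and
\begin{equation}\label{res}
-2\pi i\beta\operatorname*{Res}_{z=0}G(z-ia)=1.
\end{equation}

With $\chi\equiv\frac\pi{24}(a_+/a_-+a_-/a_+)$ one defines
\begin{equation}\label{GRL}
G_R(z)\equiv G(z)e^{i\chi+i\alpha z^2/4},\qquad G_L(z)\equiv G(z)e^{-i\chi-i\alpha z^2/4}.
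\end{equation}
For every $r<\alpha a_s$, uniformly for bounded $\im z$,
\begin{equation}\label{Gas}
G_R(z)=1+O(e^{-r\re z}),\qquad G_L(-z)=1+O(e^{-r\re z}),\qquad\re z\to\infty.
\end{equation}
We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants. It follows that
\begin{equation}\label{Gmod}
|G(z)|\asymp\exp(\alpha\im z\,|\re z|/2)
\end{equation}
for bounded $\im z$, away from zeros and poles. For $|\im z|\le s<a_s$ it also follows that
\begin{equation}\label{Gpole}
|G(z-ia)|\asymp\big(1+|z|^{-1}\big)\exp\big(-\alpha(a-\im z)|\re z|/2\big).
\end{equation}

Finally, let
\begin{equation}\label{phi}
\varphi(\zeta)\equiv G(\zeta-ia)e^{-i\alpha\zeta^2/4+\alpha a\zeta/2}=e^{-2i\chi-i\pi/4}e^{\alpha a\zeta}G_L(\zeta-ia).
\end{equation}
Fourier inversion of \cite[Corollary~C.2]{R11} gives
\[
\beta\int_{\R+is}d\zeta\,\varphi(\zeta)e^{-i\alpha x\zeta}=G_R(x),\qquad0<s<a/2,\qquad\im x=-2s.
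\]
By \eqref{Gmod}, $\varphi(u+iv)$ is $O(e^{\alpha vu})$ for $u\to\infty$ and $O(e^{\alpha au})$ for $u\to-\infty$. So we may move the contour past the pole at $0$, using \eqref{res}, and then let $\im x\to0$. This yields
\begin{equation}\label{four}
\beta\int_{\R-i\theta}d\zeta\,\varphi(\zeta)e^{-i\alpha x\zeta}=G_R(x)-1,\qquad0<\theta<a_s,\qquad x\in\R.
\end{equation}

\section{Two continuation theorems}\label{appB}

We use the terminology introduced before Lemma~\ref{propag}.

\begin{lem}\label{tube}
Let $B\subset\R^N$ be open and connected. Every holomorphic function on $T(B)$ extends to $T(\operatorname{conv}B)$. A sequence that is eventually holomorphic on $\C^N$ and bounded on $T(B)$ is bounded on $T(\operatorname{conv}B)$.
\end{lem}

\begin{proof}
The first statement is Bochner's tube theorem \cite[Theorem~2.5.10]{Ho1}. By the open mapping theorem, the extension map is continuous. So for each compact $X\subset T(\operatorname{conv}B)$ there are $C$ and a compact $X'\subset T(B)$ with $\sup_X|f|\le C\sup_{X'}|f|$ for all polynomials $f$. By Taylor expansion, this inequality holds for all $f$ holomorphic in a ball containing $X\cup X'$.
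\end{proof}

The next lemma is a version of Hartogs' theorem on separate analyticity. We include the standard argument.

\begin{lem}\label{hart}
Let ${\mathcal D}\subset\C^p$ be open and connected, and let $\zeta^0\in\C^q$.

{\rm(a)} Let $f(w,\zeta)$ be holomorphic near ${\mathcal D}\times\{\zeta^0\}$. Suppose $f(w,\cdot)$ extends to an entire function for each $w$ in a nonempty open subset of ${\mathcal D}\cap\R^p$. Then $f$ extends holomorphically to ${\mathcal D}\times\C^q$.

{\rm(b)} Let $(f_\nu)$ be eventually holomorphic on ${\mathcal D}\times\C^q$. Suppose it is bounded near ${\mathcal D}\times\{\zeta^0\}$, and on ${\mathcal D}_0\times\C^q$ for some nonempty open ${\mathcal D}_0\subset{\mathcal D}$. Then it is bounded on ${\mathcal D}\times\C^q$.
\end{lem}

\begin{proof}
(a) Write $f=\sum_kc_k(w)(\zeta-\zeta^0)^k$. The functions $u_k\equiv|k|^{-1}\ln|c_k|$ are plurisubharmonic and locally uniformly bounded above. They tend to $-\infty$ pointwise on a product of real intervals. Erect a small half disc on each interval. The sub-mean inequality for the product of the harmonic measures, together with Fatou's lemma, gives $u_k\to-\infty$ on the product of the half discs. So no subsequence converges in $L^1_{\rm loc}({\mathcal D})$. For subharmonic functions that are locally uniformly bounded above, the only alternative is that $u_k\to-\infty$ locally uniformly \cite[Theorem~4.1.9]{Ho2}. Hence the series converges locally uniformly on ${\mathcal D}\times\C^q$.

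(b) Fix a compact $X\subset{\mathcal D}$ and a closed ball $X_0\subset{\mathcal D}_0$. The three circles theorem, applied along a chain of balls, gives a compact $X'\subset{\mathcal D}$ and $\vartheta\in(0,1)$ such that
\[
\sup_X|c|\le\big(\sup_{X_0}|c|\big)^\vartheta\big(\sup_{X'}|c|\big)^{1-\vartheta}
\]
for all $c$ holomorphic near $X'$. For large $\nu$, the $k$th Taylor coefficient of $f_\nu$ is $O(R_0^{-|k|})$ on $X'$ for some $R_0>0$. It is $O(R^{-|k|})$ on $X_0$ for any given $R$. Hence it is $O((R^\vartheta R_0^{1-\vartheta})^{-|k|})$ on $X$. Since $R$ is arbitrary, the assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDKK2} Belousov N., Derkachov S., Kharchev S., Khoroshkin S., Baxter operators in Ruijsenaars hyperbolic system II. Bispectral wave functions, \emph{Ann. Henri Poincar\'e} \textbf{25} (2024), 3259--3296, arXiv:2303.06382.

\bibitem{BDKK4} Belousov N., Derkachov S., Kharchev S., Khoroshkin S., Baxter operators in Ruijsenaars hyperbolic system IV. Coupling constant reflection, \emph{Comm. Math. Phys.} \textbf{405} (2024), arXiv:2308.07619.

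\bibitem{BK} Belousov N., Khoroshkin S., Ruijsenaars spectral transform, arXiv:2411.19659.

\bibitem{Ch} Cherednik I., Whittaker limits of difference spherical functions, \emph{Int. Math. Res. Not.} (2009), 3793--3842.

\bibitem{DKKSS} Di Francesco P., Kedem R., Khoroshkin S., Schrader G., Shapiro A., Ruijsenaars wavefunctions as modular group matrix coefficients, arXiv:2402.14214.

\bibitem{Ha} Halln\"as M., Baker--Akhiezer specialisation of joint eigenfunctions for hyperbolic relativistic Calogero--Moser Hamiltonians, arXiv:2509.23974.

\bibitem{HR12} Halln\"as M., Ruijsenaars S., Kernel functions and B\"acklund transformations for relativistic Calogero--Moser and Toda systems, \emph{J. Math. Phys.} \textbf{53} (2012), 123512, arXiv:1206.3786.

\bibitem{HR1} Halln\"as M., Ruijsenaars S., Joint eigenfunctions for the relativistic Calogero--Moser Hamiltonians of hyperbolic type. I. First steps, \emph{Int. Math. Res. Not.} (2014), 4400--4456, arXiv:1206.3787.

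\bibitem{HR2} Halln\"as M., Ruijsenaars S., Joint eigenfunctions for the relativistic Calogero--Moser Hamiltonians of hyperbolic type. II. The two- and three-variable cases, \emph{Int. Math. Res. Not.} (2018), arXiv:1607.06672.

\bibitem{HR3} Halln\"as M., Ruijsenaars S., Joint eigenfunctions for the relativistic Calogero--Moser Hamiltonians of hyperbolic type. III. Factorized asymptotics, \emph{Int. Math. Res. Not.} (2021), arXiv:1905.12918.

\bibitem{Ho1} H\"ormander L., \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{Ho2} H\"ormander L., \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{KLS} Kharchev S., Lebedev D., Semenov-Tian-Shansky M., Unitary representations of $U_q(\mathfrak{sl}(2,\R))$, the modular double and the multiparticle $q$-deformed Toda chains, \emph{Comm. Math. Phys.} \textbf{225} (2002), 573--609.

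\bibitem{R90} Ruijsenaars S., Relativistic Toda systems, \emph{Comm. Math. Phys.} \textbf{133} (1990), 217--247.

\bibitem{R97} Ruijsenaars S., First order analytic difference equations and integrable quantum systems, \emph{J. Math. Phys.} \textbf{38} (1997), 1069--1146.

\bibitem{R99} Ruijsenaars S., A generalized hypergeometric function satisfying four analytic difference equations of Askey--Wilson type, \emph{Comm. Math. Phys.} \textbf{206} (1999), 639--690.

\bibitem{R11} Ruijsenaars S., A relativistic conical function and its Whittaker limits, \emph{SIGMA} \textbf{7} (2011), 101, arXiv:1111.0115.

\bibitem{SS} Schrader G., Shapiro A., On $b$-Whittaker functions, arXiv:1806.00747.

\end{thebibliography}

\end{document}
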